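\documentclass{amsart}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\ii}{\mathrm{i}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}

\begin{document}

\title[$Q$-operators for classical root systems]{Baxter $Q$-operators for hyperbolic Calogero--Moser systems of classical type}
\author{Claude}
\date{Autonomous unpublished manuscript}


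\begin{abstract}
We construct a $Q$-operator for the hyperbolic Calogero--Moser system associated with any classical root system, with or without spin, for all couplings such that the weight function is locally integrable. It is an integral operator whose kernel, in the spinless case, is a hypergeometric series in Jack polynomials. We compute its eigenvalues, prove commutativity and a first order Baxter equation, and find the maximal half-plane on which it is a holomorphic family of bounded operators. Halln\"as' operator of type $A$ is a special case. For exceptional root systems we show that no kernel of the same shape exists.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
The $Q$-operator originates in Baxter's solution of the eight vertex model \cite{Bax72}, and Pasquier and Gaudin \cite{PG92} realised it as an integral operator for the periodic Toda chain. Following Kuznetsov and Sklyanin \cite{KS98}, one looks for explicit integral operators $\cQ_z$ such that
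\begin{enumerate}
\item each $\cQ_z$ commutes with all quantum integrals of the system;
\item the operators $\cQ_z$ commute among themselves;
\item their eigenvalues solve an ordinary difference or differential equation in $z$, whose coefficients are built from the eigenvalues of the quantum integrals.
\end{enumerate}

Halln\"as \cite{Hal23} found such a family for the hyperbolic Calogero--Moser system of type $A_{N-1}$ with dimensionless coupling $\lambda=g/\hbar\geq 1$, and he raised the prospect of treating other root systems. Belousov, Cherepanov, Derkachov and Khoroshkin \cite{BCDK25} have since obtained his integral equation for all $\lambda>0$, and Cherepanov and Khoroshkin \cite{CK26} have studied a second family, given by interlacing integrals. These works concern type $A$, where the parameter of the $Q$-operator comes from translation invariance, a symmetry that the other root systems lack. (For the $BC$ Toda chain, see \cite{BDK26}.)

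In this paper, we treat all classical root systems and the full range of couplings. Let $N\geq 2$. The Schr\"odinger operator of type $BC_N$ is
\begin{multline*}
H\equiv-\Delta+2\lambda(\lambda-1)\sum_{i<j}\left(\frac{1}{\sinh^2(x_i-x_j)}+\frac{1}{\sinh^2(x_i+x_j)}\right)\\
+\sum_{i}\left(\frac{a(a-1)}{\sinh^2x_i}-\frac{b(b-1)}{\cosh^2x_i}\right).
\end{multline*}
The choices $b=0$, $a=b$ and $a=b=0$ give $B_N$, $C_N$ and $D_N$. We let $W$ be the group of signed permutations, with transpositions $s_{ij}$, sign changes $\sigma_i$ and $\bar s_{ij}\equiv\sigma_i\sigma_js_{ij}$, and we put $d\equiv2$.

Type $A_{N-1}$ is handled simultaneously by the following convention: \emph{take $W=S_N$, $d=1$ and $a=b=0$, and delete all terms and factors that contain $x_i+x_j$ or $\bar s_{ij}$}.

The weight function is
$$
\cW(x)\equiv\prod_i|\sinh x_i|^{2a}(\cosh x_i)^{2b}\prod_{i<j}|\sinh(x_i-x_j)|^{2\lambda}|\sinh(x_i+x_j)|^{2\lambda}.
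$$
We call complex couplings \emph{admissible} if $\cW$ is locally integrable on $\R^N$. By Selberg's integral, this means that $\re\lambda>-1/N$ and, in type $BC$, that $\re(a+j\lambda)>-1/2$ for $0\leq j<N$. If $\cW_0$ is obtained from $\cW$ by replacing $\sinh t$ with $t$ and $\cosh t$ with $1$, we then have (see e.g.~\cite{FW08})
\begin{equation*}
M\equiv\int_{\R^N}e^{-|x|^2}\cW_0(x)dx=\prod_{j=1}^N\left(\frac{\Gamma(1+j\lambda)}{\Gamma(1+\lambda)}M_j\right)\neq0,
\end{equation*}
where $M_j=2^{-(j-1)\lambda}\sqrt\pi$ in type $A$ and $M_j=\Gamma(a+\frac12+(j-1)\lambda)$ in type $BC$.

The quantum integrals are obtained from the commuting Cherednik operators $Y_i\equiv\nabla_i-Z_i$ \cite{Che91,Opd95}, where
\begin{align*}
\nabla_i&\equiv\partial_{x_i}+(a\coth x_i+b\tanh x_i)(1-\sigma_i)\\
&\qquad+\lambda\sum_{j\neq i}\big(\coth(x_i-x_j)(1-s_{ij})+\coth(x_i+x_j)(1-\bar s_{ij})\big),\\
Z_i&\equiv(a+b)\sigma_i+\lambda\sum_{j\neq i}\big(\mathrm{sgn}(j-i)s_{ij}+\bar s_{ij}\big).
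\end{align*}
Let $\bH$ be the algebra generated by $W$ and the $Y_i$. For each $W$-invariant polynomial $p$, the element $p(Y)$ is central in $\bH$ and acts on $W$-invariant functions as a PDO. These PDOs are the quantum integrals, and $-\sum_iY_i^2$ yields $\cW^{-1/2}H\cW^{1/2}$.

By a \emph{joint eigenfunction} with spectral parameter $u\in\bC^N$ we mean a function $f$, holomorphic in some tube $|\im x_i|<\delta$, such that $p(Y)f=p(u)f$ for all $W$-invariant polynomials $p$. No symmetry of $f$ is required. The Heckman--Opdam hypergeometric functions \cite{HO87} of all classical root systems are examples, and so are Opdam's non-symmetric versions \cite{Opd95}.

For $z\in\bC$, we put
$$
\omega(x)\equiv\prod_{i=1}^N\cosh x_i,\qquad \nu\equiv z+a+b+d\lambda(N-1).
$$
Our kernel has the form
\begin{equation}
\label{Kz}
K_z(x,y)\equiv\omega(x)^{-\nu}\omega(y)^{-\nu}\cK_z(\xi,\eta),\qquad \xi_i\equiv\tanh x_i,\quad\eta_i\equiv\tanh y_i,
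\end{equation}
where the power series $\cK_z$ is defined in \eqref{cK} below by applying an explicit product of Gamma functions to the Dunkl kernel. On $W$-invariant functions only its average matters, and this is one of Macdonald's hypergeometric series \cite{Mac13}:
\begin{equation}
\label{Jack}
\frac{1}{|W|}\sum_{w\in W}\cK_z(\xi,w\eta)=
\begin{cases}
\displaystyle\sum_\kappa[\nu]_\kappa\frac{C_\kappa(\xi)C_\kappa(\eta)}{|\kappa|!\,C_\kappa(\underline1)}&(A),\\[14pt]
\displaystyle\sum_\kappa\frac{[\frac\nu2]_\kappa[\frac{\nu+1}2-b]_\kappa}{[a+\frac12+\lambda(N-1)]_\kappa}\frac{C_\kappa(\xi^2)C_\kappa(\eta^2)}{|\kappa|!\,C_\kappa(\underline1)}&(BC).
\end{cases}
\end{equation}
Here $\kappa$ runs over partitions with at most $N$ parts, $[t]_\kappa\equiv\prod_j(t-\lambda(j-1))_{\kappa_j}$, $\underline1\equiv(1,\dots,1)$, and the $C_\kappa$ are the Jack polynomials of index $1/\lambda$, normalised by $\sum_{|\kappa|=n}C_\kappa(\xi)=(\sum_i\xi_i)^n$. Each homogeneous component is read as a rational function of the couplings. Finally, we introduce
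\begin{align*}
\gamma(z)&\equiv\prod_{j=0}^{N-1}\Gamma\left(\frac{z+a+b+d\lambda j}{2}\right)\Gamma\left(\frac{z+1+a-b+d\lambda j}{2}\right),\\
z(u)&\equiv\max_{w\in W,\ 1\leq n\leq N}\left(\frac1n\Big|\re\sum_{j=1}^n(wu)_j\Big|-(n-1)\re\lambda\right).
\end{align*}

\begin{theorem}
\label{Thm:IntEq}
Let the couplings be admissible and let $f$ be a joint eigenfunction with spectral parameter $u\in\bC^N$. For $\re z>z(u)$ and $x\in\R^N$, we have
\begin{equation}
\label{IntEq}
\int_{\R^N}K_z(x,y)f(y)\cW(y)dy=\frac{M}{\gamma(z)}\,\phi_z(u)f(x),
\end{equation}
where the integral converges absolutely and
$$
\phi_z(u)\equiv\prod_{j=1}^N\Gamma\left(\frac{z+u_j}{2}\right)\Gamma\left(\frac{z-u_j}{2}\right).
$$
\end{theorem}

When $\re\lambda\geq0$, the condition on $z$ reads $\re z>\max_j|\re u_j|$, so the integral converges all the way to the first pole of $\phi_z(u)$.

We define the $Q$-operator by
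\begin{equation}
\label{cQz}
(\cQ_zf)(x)\equiv\frac{\gamma(z)}{M}\int_{\R^N}K_z(x,y)f(y)\cW(y)dy.
\end{equation}
For real couplings, we consider it on $\cH\equiv L^2(\R^N,\cW dx)$, and we let $\bH$ act on
$$
\cS\equiv\{f\in C^\infty(\R^N)\mid hf\in\cH\text{ for all }h\in\bH\}.
$$
With $\lambda_-\equiv\max(0,-\lambda)$, we put
$$
z_0\equiv\max\Big((N-1)\lambda_-,\ \big|b-\tfrac12\big|-a-\tfrac12+d(N-1)\lambda_-\Big).
$$
For non-negative root multiplicities, i.e.~for $\lambda\geq0$ and $a\geq b\geq0$, we have $z_0=0$. Our main result is the following.

\begin{theorem}
\label{Thm:QOp}
Let the couplings be real and admissible. On the half-plane $\re z>z_0$, formula \eqref{cQz} defines a holomorphic family of bounded operators on $\cH$, with $\cQ_z^*=\cQ_{\bar z}$ and
$$
[\cQ_z,\cQ_\zeta]=0.
$$
These operators preserve $\cS$, and on $\cS$ they satisfy
\begin{equation}
\label{Baxter}
[\cQ_z,h]=0\quad(h\in\bH),\qquad 4^N\cQ_{z+2}=E(z;Y)\cQ_z,
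\end{equation}
where $E(z;u)\equiv\prod_j(z^2-u_j^2)$. For each real $W$-invariant polynomial $p$, the quantum integral $p(-\ii Y)$ is essentially self-adjoint on $\cS$, and its closure commutes with $\cQ_z$. The half-plane is maximal: $\|\cQ_z\|\to\infty$ as $z\downarrow z_0$.
\end{theorem}

On eigenvalues, \eqref{Baxter} becomes $4^N\phi_{z+2}(u)=E(z;u)\phi_z(u)$, so $\cQ_z$ has Properties (1)--(3). Since $\cQ_z$ commutes with $W$, it acts on the functions that are equivariant with respect to any given representation of the Weyl group. The trivial representation gives the scalar system, and the others give systems with spin. In type $D_N$, the additional integral $Y_1\cdots Y_N$ lies in $\bH$ and is therefore covered.

In type $A$ there is a second parameter. Let $e_\theta$ denote multiplication by $\exp(\theta\sum_ix_i)$.

\begin{corollary}
\label{Cor:A}
In type $A$, let $\lambda>-1/N$. The operators $\cQ_{z,\theta}\equiv e_\theta\cQ_ze_{-\theta}$, with $\re z>z_0$ and $\theta\in\ii\R$, are bounded, commute with each other, and commute with $\bH$ on $\cS$. For $\re z>z(u)$, their eigenvalue on a joint eigenfunction is $\phi_z(u-\theta\underline1)$.
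\end{corollary}

If $z=\lambda>0$, then $\nu=N\lambda$, and the Cauchy identity \cite{Sta89} sums \eqref{Jack} to $\prod_{i,j}(1-\xi_i\eta_j)^{-\lambda}$. The averaged kernel is then $\prod_{i,j}\cosh(x_i-y_j)^{-\lambda}$. Up to a constant, a rescaling of $x$ and conjugation by $\cW^{1/2}$, the family of \cite{Hal23,BCDK25} is thus the restriction of $\theta\mapsto\cQ_{\lambda,\theta}$ to symmetric functions.

In type $BC$, the closest earlier work is by Zhang \cite{Zha05}. Generalising the Unterberger--Upmeier formula for the Berezin transform \cite{UU94}, he proved the $x=0$ case of \eqref{IntEq} for symmetric $f$, positive multiplicities, imaginary $u$ and sufficiently large $z$. He then defined the corresponding operator spectrally and asked for an expansion of its kernel in Jack polynomials \cite[Remark 3.4]{Zha05}. Formula \eqref{Jack} answers this question. We use his Bernstein--Sato identity and his method of letting $z\to\infty$, and the variables $\tanh x_i$ appear in his paper as well. Related transforms in type $A$ were computed by Sahi and Zhang \cite{SZ07} and by Brennecken and R\"osler \cite{BR23}.

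Our overall strategy, combining kernel identities with a uniqueness argument, is that of \cite{Hal23}. The new ingredient is a kernel that satisfies \emph{first order} identities for the operators $\nabla_i$. These allow integration by parts for all admissible couplings. For Thm.~\ref{Thm:QOp} we need no Plancherel formula, so bound states require no separate treatment.

We do not obtain a $Q$-operator for the exceptional root systems. Prop.~\ref{Prop:Exc} shows that for these a Baxter equation like \eqref{Baxter} is incompatible with a kernel that reduces at $y=0$ to a power of an exponential polynomial with positive coefficients, as \eqref{Kz} does. Whether they have explicit kernels of some other kind remains open.

Section \ref{Sec:JEig} contains a growth estimate for joint eigenfunctions, and the kernel is constructed in Section \ref{Sec:Ker}. We prove Thm.~\ref{Thm:IntEq} in Section \ref{Sec:IntEq}, and Thm.~\ref{Thm:QOp} and Cor.~\ref{Cor:A} in Section \ref{Sec:QOp}. The exceptional root systems are the subject of Section \ref{Sec:Exc}.

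\section{Joint eigenfunctions}
\label{Sec:JEig}
The couplings are assumed admissible in Sections \ref{Sec:JEig}--\ref{Sec:QOp}. As positive roots $\alpha$ we take the linear forms $2(x_i-x_j)$ and $2(x_i+x_j)$, $i<j$, with multiplicity $k_\alpha=\lambda$ and, in type $BC$, also $2x_i$ and $4x_i$ with multiplicities $a-b$ and $b$. Extending $\nabla$, $Z$ and $Y$ linearly to $v\in\R^N$, we have
$$
\nabla_v=\partial_v+\frac12\sum_{\alpha>0}k_\alpha\alpha(v)\coth\frac\alpha2\,(1-s_\alpha),\qquad Z_v=\frac12\sum_{\alpha>0}k_\alpha\alpha(v)s_\alpha.
$$
The vector $\rho\equiv\frac12\sum_{\alpha>0}k_\alpha\alpha$ has components $\rho_i=\nu-z-2\lambda(i-1)$. The algebra $\bH$ is spanned by the elements $wp(Y)$, with $w\in W$ and $p$ a polynomial \cite{Opd95}. Since $w\nabla_vw^{-1}=\nabla_{wv}$, the longest element $w_0\in W$ satisfies
\begin{equation}
\label{Yprime}
Y_v'\equiv\nabla_v+Z_v=w_0Y_{w_0v}w_0.
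\end{equation}

If $f,g$ are smooth and $fg$, $g\nabla_vf$ and $f\nabla_vg$ are integrable against $|\cW|$, then
\begin{equation}
\label{skew}
\int_{\R^N}(\nabla_vf)g\,\cW dx=-\int_{\R^N}f(\nabla_vg)\,\cW dx.
\end{equation}
Indeed, for compactly supported $g$ and large real couplings this is an ordinary integration by parts. It extends to the convex set of admissible couplings by analyticity, and to general $g$ by means of radial cut-off functions. By \eqref{skew}, the transpose of $Y_v$ is $-Y_v'$. In view of \eqref{Yprime}, the central element $E(z;Y)$ is therefore its own transpose.

Let $\cC$ be the closed chamber on which all positive roots are non-negative. The following estimate is of a type familiar from \cite{CM82,Opd95}. We include a proof, since we need it for complex couplings and up to the walls.

\begin{proposition}
\label{Prop:Bd}
For a joint eigenfunction $f$ with spectral parameter $u$ and any $\epsilon>0$, there is a constant $C$ such that
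$$
|f(x)|\leq C\exp\big(\psi(x)+\epsilon|x|\big),\quad x\in\cC,\qquad \psi(x)\equiv\max_{w\in W}\re(wu-\rho,x).
$$
\end{proposition}

\begin{proof}
Since the invariant polynomials in $Y$ are central, the space $\bH f$ is finite-dimensional and consists of joint eigenfunctions with parameter $u$, all holomorphic in a tube of width $\delta\leq\pi/4$. The eigenvalues of $Y_v$ on this space are among the numbers $(wu,v)$, and by \eqref{Yprime} so are those of $Y_v'$. Let $\mathbf f$ be the column vector formed by a basis, and define matrices $[h]$ by $h\mathbf f=[h]\mathbf f$. Then
\begin{equation}
\label{KZ}
\partial_v\mathbf f=\big([Y_v']-(\rho,v)\big)\mathbf f-\sum_{\alpha>0}\frac{k_\alpha\alpha(v)}{e^\alpha-1}[1-s_\alpha]\mathbf f.
\end{equation}

Fix $q$ in the interior of $\cC$ with $2|q|<\delta$. For $x\in\cC$ and $r\in[1,2]$, taking imaginary parts gives $|e^{\alpha(x+\ii rq)}-1|\geq ce^{\alpha(x)}$ with $c>0$. Write $x=\sum_n\tau_nv_n$ with $\tau_n\geq0$ and $v_n\equiv e_1+\dots+e_n$; in type $A$ we replace $v_N$ by $-v_N$ if necessary. We move from $\ii rq$ to $x+\ii rq$ in one direction $v=v_n$ at a time. Only roots with $\alpha(v)>0$ contribute to the sum in \eqref{KZ}, so after time $\tau$ its coefficients are $O(e^{-\tau})$, uniformly in the starting point. Gronwall's inequality shows that this step multiplies $|\mathbf f|$ by at most $C_\epsilon\exp((\psi(v_n)+\epsilon)\tau_n)$. As $\psi$ is linear on $\cC$, the asserted bound follows for $\mathbf f(x+\ii rq)$, uniformly in $r$.

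There is $c'>0$ such that for each $x\in\cC$ some $r\in[1,2]$ satisfies $|\alpha(x)-r\alpha(q)|\geq c'$ for all $\alpha>0$. On the circle $x+\zeta q$, $|\zeta|=r$, the coefficients in \eqref{KZ} are then bounded independently of $x$. Hence $|\mathbf f|\leq C|\mathbf f(x+\ii rq)|$ on this circle, and by the maximum principle also at its centre $x$.
\end{proof}

We denote by $\cE_z$ the space of $f\in C^\infty(\R^N)$ such that $\omega^{-\nu}hf$ is integrable against $|\cW|$ for all $h\in\bH$. It increases with $\re z$.

\begin{corollary}
\label{Cor:Int}
A joint eigenfunction with spectral parameter $u$ belongs to $\cE_z$ when $\re z>z(u)$. For real couplings, $\omega^{-\nu}\in\cH$ if and only if $\re z>(N-1)\lambda_-$.
\end{corollary}

\begin{proof}
On $\cC$, the function $\omega$ is comparable to $\exp\|x\|_1$, and $|\cW|$ is comparable to $e^{2\re(\rho,x)}$ times $\prod_{\alpha>0}\min(1,\alpha(x))^{2\re k_\alpha}$. In the coordinates given by the simple roots, this product is comparable to $|\cW_0|$ at any point obtained by moving the coordinates that exceed $1$ into $[1,2]$. Its integrals over unit cubes are therefore uniformly bounded.

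By Prop.~\ref{Prop:Bd}, applied to all $hf$, the first claim follows if
$$
\max_{w\in W}\re(wu+\rho,x)-\re\nu\,\|x\|_1<0,\qquad x\in\cC\setminus\{0\}.
$$
The chamber is a union of cones on which the left-hand side is linear. Their edges are the $v_n$ and, in type $A$, the $-w_0v_n$. On these edges $(\rho,x)-\nu\|x\|_1=-nz-n(n-1)\lambda$, so the condition amounts to $\re z>z(u)$.

The case $u=0$ of this computation gives $\omega^{-\nu}\in\cH$ for $\re z>z(0)=(N-1)\lambda_-$. If $\re z\leq z(0)$, then $|\omega^{-\nu}|^2\cW$ is bounded below on a half-infinite cylinder inside $\cC$ parallel to one of the edges.
\end{proof}

\section{Kernel function}
\label{Sec:Ker}
In the variables $\xi_i=\tanh x_i$, we have $\partial_{x_i}=(1-\xi_i^2)\partial_{\xi_i}$ and $\coth(x_i\pm x_j)=(1\pm\xi_i\xi_j)/(\xi_i\pm\xi_j)$. Separating terms of degree $-1$ and $+1$, we find
\begin{equation}
\label{split}
\omega^\nu\nabla_i\omega^{-\nu}=T_i-R_i,
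\end{equation}
where
\begin{align}
T_i&\equiv\partial_{\xi_i}+a\frac{1-\sigma_i}{\xi_i}+\lambda\sum_{j\neq i}\left(\frac{1-s_{ij}}{\xi_i-\xi_j}+\frac{1-\bar s_{ij}}{\xi_i+\xi_j}\right),\notag\\
R_i&\equiv\xi_i^2\partial_{\xi_i}+\nu\xi_i-b\xi_i(1-\sigma_i)+\lambda\sum_{j\neq i}\xi_i\xi_j\left(\frac{1-s_{ij}}{\xi_i-\xi_j}-\frac{1-\bar s_{ij}}{\xi_i+\xi_j}\right)\label{Ri}\\
&=\xi_i\big(T_i\xi_i+z-1+(b-a)\sigma_i\big).\notag
\end{align}
Here the denominators stand to the left of the reflections.

The $T_i$ are the commuting rational Dunkl operators. The Dunkl pairing $[p,q]\equiv(p(T)q)(0)$ on polynomials is symmetric and $W$-invariant, and $\xi_i$ and $T_i$ are adjoint for it. By \cite{DJO94}, it is degenerate only if $\lambda=-m/n$ with integers $m\geq1$ and $2\leq n\leq N$ or, in type $BC$, if $a+j\lambda\in-\frac12-\mathbb Z_{\geq0}$ for some $0\leq j<N$. For admissible couplings it is thus non-degenerate, which gives the following uniqueness principle.

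\begin{lemma}
\label{Lem:Uniq}
If $f$ is real analytic on $\R^N$ and $(p(Y)f)(0)=0$ for all polynomials $p$, then $f=0$.
\end{lemma}

\begin{proof}
Otherwise, let $f_n$ be the lowest non-zero homogeneous term of $f$ in the variables $\xi$. Since $Y_i-T_i$ does not lower degrees, $[p,f_n]=(p(Y)f)(0)=0$ for all homogeneous $p$ of degree $n$, a contradiction.
\end{proof}

The main point of the construction is the symmetry statement in the next lemma.

\begin{lemma}
\label{Lem:Pi}
There is a unique linear operator $\Pi$ on $\bC[\xi]$ with $\Pi1=1$ and $\Pi\xi_i=R_i\Pi$ for all $i$. It preserves degrees, depends polynomially on $z$ in each degree, commutes with $W$ and is symmetric for the Dunkl pairing.
\end{lemma}

\begin{proof}
We use the Dunkl--Opdam operators \cite{DO03} and the Knop--Sahi raising operator \cite{KnS97},
\begin{gather*}
U_i\equiv T_i\xi_i+z-1-a\sigma_i-\lambda\sum_{j<i}(s_{ij}+\bar s_{ij}),\\
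(\Phi p)(\xi)\equiv\xi_Np(\xi_N,\xi_1,\dots,\xi_{N-1}).
\end{gather*}
In type $A$, the $\sigma_i$ should be ignored throughout this proof. The $U_i$ and $\sigma_j$ commute pairwise \cite{DO03} and are symmetric for the pairing. We have $R_1=\xi_1(U_1+b\sigma_1)$. The transposition $s_i\equiv s_{i,i+1}$ commutes with $U_j$ for $j\neq i,i+1$, and
\begin{equation}
\label{sU}
s_iU_is_i=U_{i+1}+\lambda(s_i+\bar s_{i,i+1}).
\end{equation}
From the relations
\begin{gather*}
T_i\xi_j-\xi_jT_i=-\lambda(s_{ij}-\bar s_{ij}),\qquad i\neq j,\\
T_i\xi_i-\xi_iT_i=1+2a\sigma_i+\lambda\sum_{j\neq i}(s_{ij}+\bar s_{ij}),
\end{gather*}
we obtain, for $i<N$,
\begin{equation}
\label{PhiU}
U_i\Phi=\Phi U_{i+1},\quad\sigma_i\Phi=\Phi\sigma_{i+1},\quad U_N\Phi=\Phi(U_1+1),\quad\sigma_N\Phi=-\Phi\sigma_1.
\end{equation}

For $\sigma=\pm1$, the function
$$
\Gamma_b(t,\sigma)\equiv2^t\,\Gamma\left(\frac{t+b\sigma}{2}\right)\Gamma\left(\frac{t+1-b\sigma}{2}\right)
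$$
satisfies $\Gamma_b(t+1,-\sigma)=(t+b\sigma)\Gamma_b(t,\sigma)$. Fix $n$ and take $z$ large. On polynomials of degree at most $n$, the holomorphic functional calculus then defines
\begin{equation}
\label{Pi}
\Pi\equiv\prod_{j=1}^N\frac{\Gamma_b(U_j,\sigma_j)}{\Gamma_b(z+a+d\lambda(N-j),1)}.
\end{equation}
Since $U_j1=z+a+d\lambda(N-j)$, we have $\Pi1=1$. By Hermite interpolation, $\Pi$ is a polynomial in the pairs $(U_j,\sigma_j)$ that is invariant under permutations of the pairs. In particular, it preserves degrees, is symmetric for the pairing, and commutes with the $\sigma_j$.

It also commutes with $s_i$. On the eigenspace $\sigma_i\sigma_{i+1}=-1$, \eqref{sU} says that conjugation by $s_i$ interchanges two of the pairs. On the eigenspace $\sigma_i\sigma_{i+1}=1$, and in type $A$, it reads $s_iU_i=U_{i+1}s_i+d\lambda$, so that $s_i$ commutes with $U_i+U_{i+1}$ and $U_iU_{i+1}$.

In degrees less than $n$, \eqref{PhiU} gives $\Pi\Phi=\Phi(U_1+b\sigma_1)\Pi$. As $\Phi$ is multiplication by $\xi_1$ followed by a permutation, this means that $\Pi\xi_1=R_1\Pi$, and conjugation by $s_{1i}$ gives $\Pi\xi_i=R_i\Pi$. Consequently,
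$$
\Pi(\xi_1^{m_1}\cdots\xi_N^{m_N})=R_1^{m_1}\cdots R_N^{m_N}1.
$$
This formula proves uniqueness. It also defines $\Pi$ for all $z$, as a polynomial in $z$ in each degree, so the properties established for large $z$ hold for all $z$.
\end{proof}

Choosing bases $\{p_m\}$ and $\{p^m\}$ of the homogeneous polynomials of degree $n$ that are dual for the Dunkl pairing, we define
\begin{equation}
\label{cK}
\cK_z\equiv\sum_{n=0}^\infty\cK^{(n)},\qquad\cK^{(n)}(\xi,\eta)\equiv\sum_mp_m(\xi)(\Pi p^m)(\eta).
\end{equation}
Without $\Pi$, this is the Taylor series of the Dunkl kernel, on which $T_i(\xi)$ acts as multiplication by $\eta_i$. Lemma \ref{Lem:Pi} therefore yields $\cK_z(0,\eta)=1$ and
\begin{equation}
\label{cKIds}
\cK_z(\xi,\eta)=\cK_z(\eta,\xi)=\cK_z(w\xi,w\eta),\qquad T_i(\xi)\cK_z=R_i(\eta)\cK_z.
\end{equation}

\begin{proposition}
\label{Prop:K}
Let $\mathbb D$ be the open unit disc. The series \eqref{cK} defines a holomorphic function of $(z,\xi,\eta)$ near $\bC\times\mathbb D^N\times\overline{\mathbb D}{}^N$, whose $W$-average is given by \eqref{Jack}. Moreover, we have the kernel identities
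\begin{equation}
\label{KIds}
\big(\nabla_i(x)+\nabla_i(y)\big)K_z(x,y)=0,\qquad i=1,\dots,N.
\end{equation}
\end{proposition}

\begin{proof}
We have $\sum_i\xi_iT_i=\sum_i\xi_i\partial_{\xi_i}+\Lambda$, where $\Lambda\equiv\sum_{\alpha>0}k_\alpha(1-s_\alpha)$. By \eqref{cKIds}, $\Lambda$ acts on $\cK^{(n)}$ in the same way in either set of variables, and
\begin{equation}
\label{rec}
\big(n+\Lambda(\eta)\big)\cK^{(n)}=\sum_i\xi_iR_i(\eta)\cK^{(n-1)}.
\end{equation}

Suppose that all $|\xi_i|\leq\vartheta<1$ and that $z$ lies in a compact set. Choose $1<r_1<\dots<r_N<1/\vartheta$. For a polynomial in $\eta$, let $\|\cdot\|$ be its $L^2$-norm over the union of the tori $|\eta_i|=r_{w(i)}$, $w\in S_N$, each with normalised Haar measure. The group $W$ acts isometrically. Since the radii are distinct, the coefficients in \eqref{Ri} are bounded on the tori. Hence $\Lambda$ and $R_i-\eta_i^2\partial_{\eta_i}$ are bounded uniformly in the degree.

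On each torus, consider the matrix of $\sum_i\xi_i\eta_i^2\partial_{\eta_i}$, from degree $n-1$ to degree $n$, in the basis of normalised monomials. The entry from $\eta^m$ to $\eta^{m+e_i}$ is $\xi_ir_{w(i)}m_i$. All absolute row and column sums are at most $n\vartheta r_N$, and by Schur's test so is the norm. Thus \eqref{rec} gives
$$
(n-C)\|\cK^{(n)}\|\leq(n\vartheta r_N+C)\|\cK^{(n-1)}\|,
$$
and $\|\cK^{(n)}\|$ decays geometrically. By Cauchy's formula, the series converges uniformly for $\eta$ in compact subsets of the polydisc of radius $r_1>1$.

By \eqref{cKIds}, we also have $T_i(\eta)\cK_z=R_i(\xi)\cK_z$. Together with \eqref{split}, this proves \eqref{KIds}.

It suffices to verify \eqref{Jack} degree by degree, for positive couplings and large $z$. The $W$-average of the Dunkl kernel is the right-hand side of \eqref{Jack} with $[\nu]_\kappa$ replaced by $1$ in type $A$, and with $[\frac\nu2]_\kappa[\frac{\nu+1}2-b]_\kappa$ replaced by $4^{-|\kappa|}$ in type $BC$; see \cite{BF98,Ros07}. On polynomials in $\xi_1^d,\dots,\xi_N^d$, the operators $U_j/d$ are, up to an additive constant, the type $A$ Cherednik operators in these variables. Symmetric polynomials in the $U_j$ therefore act on $C_\kappa(\xi^d)$ by the substitution $U_j\mapsto z+a+d\lambda(N-j)+d\kappa_j$; cf.~\cite{KnS97,BF98}. By \eqref{Pi}, the eigenvalue of $\Pi$ on $C_\kappa(\xi^d)$ is $[\nu]_\kappa$ in type $A$ and $4^{|\kappa|}[\frac\nu2]_\kappa[\frac{\nu+1}2-b]_\kappa$ in type $BC$, as required.
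\end{proof}

We conclude with a Bernstein--Sato identity for $K_z(x,0)=\omega(x)^{-\nu}$. In type $BC$, the statement and the proof are due to Zhang \cite[Thm.~2.1]{Zha05}. We give the argument in a form that includes type $A$.

\begin{lemma}
\label{Lem:BS}
We have $E(z;Y)\,\gamma(z)\omega^{-\nu}=4^N\gamma(z+2)\,\omega^{-\nu-2}$.
\end{lemma}

\begin{proof}
The operator $\widetilde Y_i\equiv\omega^\nu Y_i\omega^{-\nu}$ equals
$$
(1-\xi_i^2)\partial_{\xi_i}-\nu\xi_i+L_i+\lambda\sum_{j\neq i}(L_{ij}+\bar L_{ij}),
$$
where $\bar L_{ij}$ is absent in type $A$ and
\begin{gather*}
L_i\equiv(a/\xi_i+b\xi_i)(1-\sigma_i)-(a+b)\sigma_i,\\
L_{ij}\equiv\frac{1-\xi_i\xi_j}{\xi_i-\xi_j}(1-s_{ij})-\mathrm{sgn}(j-i)s_{ij},\qquad
\bar L_{ij}\equiv\frac{1+\xi_i\xi_j}{\xi_i+\xi_j}(1-\bar s_{ij})-\bar s_{ij}.
\end{gather*}
Put $f_i\equiv\prod_{j\leq i}(1+\xi_j)$ and $g_i\equiv f_i\prod_{j>i}(1-\xi_j^2)$. Computations in at most two variables show that the above operators multiply $f_{i-1}$ and $g_i$ by the following factors:
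$$
\begin{array}{c|cccc}
&(1-\xi_i^2)\partial_{\xi_i}&L_i&L_{ij},\bar L_{ij}\ (j<i)&L_{ij},\bar L_{ij}\ (j>i)\\ \hline
f_{i-1}&0&-a-b&\xi_i&-1\\
g_i&1-\xi_i&a-b+2b\xi_i&1&\xi_i
\end{array}
$$
Adding up, we get
\begin{align*}
(z-\widetilde Y_i)f_{i-1}&=\big(z+a+b+d\lambda(N-i)\big)f_i,\\
(z+\widetilde Y_i)g_i&=\big(z+1+a-b+d\lambda(i-1)\big)g_{i-1}.
\end{align*}
Now $f_0=1$, $f_N=g_N$ and $g_0=\omega^{-2}$, and the product of the $2N$ constants is $4^N\gamma(z+2)/\gamma(z)$.
\end{proof}

\section{Integral equation}
\label{Sec:IntEq}
We first record the properties of $\cQ_z$ on the space $\cE_z$. They are used in the proofs of both theorems.

\begin{lemma}
\label{Lem:Q}
Suppose that $z$ is not a pole of $\gamma$ and that $f\in\cE_z$. Then $\cQ_zf$ is holomorphic in the tube $|\im x_i|<\pi/4$, and
\begin{gather}
h\cQ_zf=\cQ_zhf,\qquad h\in\bH,\label{Q1}\\
4^N\cQ_{z+2}f=\cQ_zE(z;Y)f,\label{Q2}\\
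\lim_{\zeta\to+\infty}(\cQ_\zeta f)(0)\big/\Gamma(\zeta/2)^{2N}=f(0).\label{Q3}
\end{gather}
\end{lemma}

\begin{proof}
In the tube we have $|\xi_i|<1$. By Prop.~\ref{Prop:K} and \eqref{split}, both $K_z(x,y)$ and $\nabla_i(y)K_z(x,y)$ are $O(|\omega(y)^{-\nu}|)$ for $y\in\R^N$, locally uniformly in $(z,x)$. Hence $\cQ_zf$ is holomorphic, and $\nabla_i(x)$ can be applied under the integral sign. Now \eqref{KIds} and \eqref{skew} give \eqref{Q1} for $h=\nabla_i$, and \eqref{cKIds} gives it for $h\in W$. These elements generate $\bH$.

At $x=0$, \eqref{Q2} follows from Lemma \ref{Lem:BS}, since $E(z;Y)$ is its own transpose. The integrations by parts are legitimate because $\bH\omega^{-\nu}\subset\omega^{-\nu}\bC[\eta]$. Replacing $f$ by $p(Y)f$ and using \eqref{Q1} and Lemma \ref{Lem:Uniq}, we obtain \eqref{Q2} for all $x$.

To prove \eqref{Q3}, we consider $\int\omega^{-\nu}f\cW dy$ with $z=\zeta\to+\infty$. The complement of the cube $[-1,1]^N$ contributes $O((\cosh1)^{-\zeta})$. Inside the cube, $\omega(y)\geq e^{|y|^2/4}$ and $|\cW|\leq C|\cW_0|$. The function $\cW_0$ is homogeneous of degree $n_0\equiv2Na+d\lambda N(N-1)$. Rescaling $y$ by $(2/\zeta)^{1/2}$ and using dominated convergence, we find that the integral equals
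$$
(\zeta/2)^{-(n_0+N)/2}\big(Mf(0)+o(1)\big).
$$
By Stirling's formula, $\gamma(\zeta)\sim\Gamma(\zeta/2)^{2N}(\zeta/2)^{(n_0+N)/2}$, and \eqref{Q3} follows.
\end{proof}

Now let $f$ be a joint eigenfunction with spectral parameter $u$. By Cor.~\ref{Cor:Int}, the integral in \eqref{IntEq} converges absolutely and is holomorphic in $z$ for $\re z>z(u)$. The right-hand side is holomorphic there as well, since $z(u)\geq\max_j|\re u_j|$. We may therefore take $z$ real and large.

By \eqref{Q2} and the recurrence $4^N\phi_{z+2}(u)=E(z;u)\phi_z(u)$, the ratio $(\cQ_zf)(0)/\phi_z(u)$ is unchanged under $z\mapsto z+2$. Since $\phi_\zeta(u)\sim\Gamma(\zeta/2)^{2N}$ as $\zeta\to+\infty$, it follows from \eqref{Q3} that this ratio equals $f(0)$.

For any polynomial $p$, the function $p(Y)f$ is a joint eigenfunction with the same parameter. Applying the previous step to it and using \eqref{Q1}, we get
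$$
\big(p(Y)(\cQ_zf-\phi_z(u)f)\big)(0)=0.
$$
Lemma \ref{Lem:Uniq} yields $\cQ_zf=\phi_z(u)f$, and Thm.~\ref{Thm:IntEq} is proved.

\section{$Q$-operator}
\label{Sec:QOp}
In this section the couplings are real. The two numbers in the definition of $z_0$ are the threshold for $\omega^{-\nu}\in\cH$ from Cor.~\ref{Cor:Int} and the rightmost pole of $\gamma$. For $\re z>z_0$, Prop.~\ref{Prop:K} and the symmetry of the kernel therefore have the following consequences.
\begin{itemize}
\item[(a)] The integral \eqref{cQz} converges absolutely for $f\in\cH$ and is holomorphic in $z$. The map $f\mapsto\cQ_zf$ is continuous from $\cH$ to the holomorphic functions on the tube $|\im x_i|<\pi/4$, with locally uniform convergence.
\item[(b)] For $f\in C_c(\R^N)$, the map $z\mapsto\cQ_zf$ is holomorphic with values in $\cH$.
\item[(c)] We have $\cS\subset\cE_z$.
\end{itemize}

We begin by identifying $\cQ_z$ with $\phi_z(Y)$ when $\re z$ is large. The function
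$$
m_z(\tau)\equiv\prod_{j=1}^N2\Gamma(z)(2\cosh\tau_j)^{-z}
$$
satisfies $E(z;\partial_\tau)m_z=4^Nm_{z+2}$. By Euler's Beta integral,
\begin{equation}
\label{beta}
\int_{\R^N}m_z(\tau)e^{(\tau,u)}d\tau=\phi_z(u),\qquad\re z>\max_j|\re u_j|.
\end{equation}

\begin{proposition}
\label{Prop:Group}
There are $c_0>z_0$ and a strongly continuous representation $\tau\mapsto e^{(\tau,Y)}$ of $\R^N$ on $\cH$, with $\|e^{(\tau,Y)}\|\leq e^{c_0\|\tau\|_1}$, such that
\begin{equation}
\label{QGroup}
\cQ_z=\int_{\R^N}m_z(\tau)e^{(\tau,Y)}d\tau,\qquad\re z>c_0.
\end{equation}
For these $z$, the operator $\cQ_z$ maps $\cH$ into $\cS$.
\end{proposition}

\begin{proof}
We construct the group on a space of holomorphic functions on which $Y_i$ is a bounded perturbation of $\partial_{x_i}$. Fix $l>0$ with $\omega^{-l}\in\cH$. Let $V$ be the space of functions $\omega^{-l}g(\xi)$ with $g$ holomorphic near $\overline{\mathbb D}{}^N$. It is dense in $\cH$ by the Stone--Weierstrass theorem, and it is stable under $\bH$, differentiation and real translations of $x$.

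Choose $0<q_1<\dots<q_N<\pi/8$, and let $\Omega$ be the union over $w\in S_N$ of the sets $|\im x_i|\leq q_{w(i)}$. Let $\cB_n$ be the completion of $V$ in the norm
$$
\sum_{|m|\leq n}\sup_\Omega|\omega^l\partial_x^mf|.
$$
These are decreasing spaces of functions that are continuous on $\Omega$ and holomorphic in its interior, and $\cB_0$ embeds continuously in $\cH$. Their intersection $\cB_\infty$ is contained in $\cS$.

By the maximum principle, the suprema may be taken over the union of the sets $|\im x_i|=q_{w(i)}$. This union is $W$-invariant, and on it the coefficients of $Y_i-\partial_{x_i}$ are bounded together with all their derivatives. So $Y_i-\partial_{x_i}$ is bounded on each $\cB_n$. Translation in $x_i$ is a strongly continuous group on $\cB_n$, whose generator equals $\partial_{x_i}$ on $\cB_{n+1}$. By the bounded perturbation theorem, $Y_i$ generates a strongly continuous group $e^{tY_i}$ on each $\cB_n$. It is given by the same Dyson series for all $n$, and hence it preserves $\cB_\infty$. Differentiating $e^{-tY_i}Y_je^{tY_i}f$ for $f\in\cB_\infty$ shows that $e^{tY_i}$ commutes with $Y_j$. Repeating this argument shows that the $N$ groups commute. We denote their product by $e^{(\tau,Y)}$.

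If $F(t)\in\cS$ is differentiable in $\cH$ and $F'=Y_iF$, then \eqref{skew} gives
\begin{equation}
\label{energy}
\left|\frac{d}{dt}\|F\|^2\right|=2|\langle Z_iF,F\rangle|\leq2\|Z_i\|\,\|F\|^2.
\end{equation}
Thus $e^{(\tau,Y)}$ extends to a strongly continuous group on $\cH$. We choose $c_0>z_0$ so large that its norm is at most $e^{c_0\|\tau\|_1}$ on $\cH$ and $O(e^{c_0\|\tau\|_1})$ on $\cB_0$.

Let $\widetilde\cQ_z$ be the right-hand side of \eqref{QGroup}, and take $z>c_0$ real and $f\in\cB_\infty$. The integral defining $\widetilde\cQ_zf$ converges in $\cB_0$, hence uniformly in a tube. For every polynomial $p$ we thus have
\begin{equation}
\label{pQ}
p(Y)\widetilde\cQ_zf=\widetilde\cQ_zp(Y)f=\int_{\R^N}\big(p(-\partial_\tau)m_z\big)(\tau)\,e^{(\tau,Y)}f\,d\tau.
\end{equation}
In particular, $\widetilde\cQ_zf\in\cS$ and $E(z;Y)\widetilde\cQ_zf=4^N\widetilde\cQ_{z+2}f$. Together with \eqref{Q2}, this gives
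$$
\cQ_{z+2n}\widetilde\cQ_zf=\cQ_z\widetilde\cQ_{z+2n}f,\qquad n\in\mathbb N.
$$
We evaluate at $x=0$, divide by $\Gamma(z/2+n)^{2N}$ and let $n\to\infty$. By \eqref{Q3}, the left-hand side tends to $(\widetilde\cQ_zf)(0)$. As $\zeta\to+\infty$, the probability densities $m_\zeta/\Gamma(\zeta/2)^{2N}$ concentrate at the origin, also against the weight $e^{c_0\|\tau\|_1}$. Hence
\begin{equation}
\label{approx}
I_\zeta\equiv\widetilde\cQ_\zeta\big/\Gamma(\zeta/2)^{2N}\to1\quad\text{strongly on }\cH,
\end{equation}
and by (a) the right-hand side tends to $(\cQ_zf)(0)$.

Replacing $f$ by $p(Y)f$ and using Lemma \ref{Lem:Uniq}, we conclude that $\widetilde\cQ_zf=\cQ_zf$. By (a), this extends to $f\in\cH$ and $\re z>c_0$, and so does the equality of the outer terms in \eqref{pQ}. The latter shows that $\cQ_z\cH\subset\cS$.
\end{proof}

Next, we pass from $\re z>c_0$ to $\re z>z_0$.

\begin{proposition}
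\label{Prop:Spec}
There is a projection-valued measure $P$ on $\bC^N$ modulo signed permutations, concentrated on the set $\max_j|\re u_j|\leq z_0$, such that
\begin{equation}
\label{Spec}
\cQ_z=\int\phi_z(u)dP(u),\qquad\re z>z_0.
\end{equation}
\end{proposition}

\begin{proof}
For $\re z>c_0$, the operators $\cQ_z$ are bounded and commute by \eqref{QGroup}. Since $K_z$ is symmetric and $\overline{K_z}=K_{\bar z}$ for real arguments, we have $\cQ_z^*=\cQ_{\bar z}$. So they generate a commutative $C^*$-algebra $\mathfrak A$, which acts non-degenerately by \eqref{approx}.

The map $m\mapsto\int m(\tau)e^{(\tau,Y)}d\tau$ is a homomorphism on the convolution algebra $L^1(\R^N,e^{c_0\|\tau\|_1}d\tau)$. The closure of its image is a commutative Banach algebra containing $\mathfrak A$. Every character $\chi$ of $\mathfrak A$ lies in the Shilov boundary of $\mathfrak A$, and hence extends to the larger algebra. The characters of the convolution algebra are the Laplace transforms at the points $u$ with all $|\re u_j|\leq c_0$. By \eqref{beta}, we thus have $\chi(\cQ_z)=\phi_z(u)$ for some such $u$. As $E(z;u)=4^N\chi(\cQ_{z+2})/\chi(\cQ_z)$, the class of $u$ modulo signed permutations is unique and depends continuously on $\chi$. The spectral theorem for $\mathfrak A$ now provides $P$ such that \eqref{Spec} holds for $\re z>c_0$.

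Let $f\in C_c(\R^N)$ and $\mu_f\equiv\langle P(\cdot)f,f\rangle$. For a bounded Borel set $B$, the operator $\int_B\phi_z^{-1}dP$ is entire in $z$. By (b), the identity
$$
\Big(\int_B\phi_z^{-1}dP\Big)\cQ_zf=P(B)f
$$
continues to $\re z>z_0$. It implies $d\mu_f=|\phi_z|^{-2}d\mu_{\cQ_zf}$, so that
$$
\int|\phi_z(u)|^2d\mu_f(u)\leq\|\cQ_zf\|^2,\qquad\re z>z_0.
$$
We integrate this inequality with respect to area over a closed disc in the half-plane. The right-hand side gives a finite result, whereas the area integral of $|\phi_z(u)|^2$ is infinite if the open disc contains one of the poles $z=\pm u_j$. By Tonelli's theorem, such $u$ form a $\mu_f$-null set. Using countably many discs and the density of $C_c(\R^N)$, we see that $P$ is concentrated on $\max_j|\re u_j|\leq z_0$.

On this set, the inequality $|\Gamma(s+\ii t)|\leq\Gamma(s)$, $s>0$, shows that $\phi_z$ is bounded, locally uniformly in $\re z>z_0$. The right-hand side of \eqref{Spec} is therefore a holomorphic family of bounded operators on this half-plane. It agrees with $\cQ_z$ on $C_c(\R^N)$ by (b), and then on $\cH$ by (a).
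\end{proof}

\begin{proof}[Proof of Thm.~\ref{Thm:QOp}]
Prop.~\ref{Prop:Spec} gives boundedness, holomorphy and commutativity, and $\cQ_z^*=\cQ_{\bar z}$ follows by analytic continuation. By (c) and Lemma \ref{Lem:Q}, we have $h\cQ_zf=\cQ_zhf\in\cH$ for $f\in\cS$ and $h\in\bH$. Hence $\cQ_z$ preserves $\cS$, and \eqref{Baxter} holds.

Let $h=p(-\ii Y)$ with $p$ real and $W$-invariant. By \eqref{Yprime} and \eqref{skew}, it is symmetric on $\cS$. For $\zeta>c_0$, the self-adjoint operator $I_\zeta$ in \eqref{approx} maps $\cH$ into $\cS$ and commutes with $h$ on $\cS$. If $f\in\mathrm{Dom}(h^*)$, testing against $\cS$ gives $hI_\zeta f=I_\zeta h^*f$. Letting $\zeta\to\infty$, we find that $h^*$ is the closure of $h$. Since $\cQ_z$ is bounded and commutes with $h$ on $\cS$, it commutes with the closure.

To prove maximality, we recall that $\cK_z(\xi,0)=1$. We can thus choose a non-zero $f\geq0$ in $C_c(\R^N)$ with $\cK_z(\xi,\eta)\geq1/2$ whenever $\xi\in[-1,1]^N$, $y\in\mathrm{supp}f$ and $z_0\leq z\leq z_0+1$. Then
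$$
\|\cQ_zf\|\geq c\,|\gamma(z)|\,\|\omega^{-\nu}\|,\qquad z_0<z\leq z_0+1,
$$
with $c>0$. Both factors are bounded away from zero. As $z\downarrow z_0$, at least one of them tends to infinity, by the description of $z_0$ at the start of this section.
\end{proof}

\begin{proof}[Proof of Cor.~\ref{Cor:A}]
The operator $e_\theta$ is unitary, commutes with $S_N$ and satisfies $Y_ie_\theta=e_\theta(Y_i+\theta)$. All claims except mutual commutativity therefore follow from the two theorems, and it remains to show that $A\equiv\cQ_{z,\theta}$ commutes with $\cQ_\zeta$.

For $f,g\in\cB_\infty$, we apply \eqref{energy} to $F(t)=Ae^{tY_i}f-e^{tY_i}g$ and let $g\to Af$ in $\cH$. This shows that $A$ commutes with $e^{tY_i}$. By \eqref{QGroup}, it commutes with $\cQ_\zeta$ for $\re\zeta>c_0$, and by analytic continuation for $\re\zeta>z_0$.
\end{proof}

\section{Exceptional root systems}
\label{Sec:Exc}
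Suppose that integral operators on $W$-invariant functions satisfy a first order Baxter equation $\cQ_{z+1}=p(z,Y)\cQ_z$, and that their kernels reduce at $y=0$ to constant multiples of $g(x)\Theta(x)^{-z}$. Then we have an identity of the form
\begin{equation}
\label{BSExc}
p(z,Y)\big(g\Theta^{-z}\big)=\beta(z)\,g\Theta^{-z-1}.
\end{equation}
After rescaling $z$, our operators are of this kind, with $\Theta=\omega^2$. We show that they have no exceptional counterpart.

\begin{proposition}
\label{Prop:Exc}
Consider a root system of type $G_2$, $F_4$, $E_6$, $E_7$ or $E_8$ spanning $\R^N$, with arbitrary multiplicities and weight lattice $X$. Let $\Theta=\sum_{\mu\in X}c_\mu e^{(\mu,x)}$ be a non-constant $W$-invariant finite sum with $c_\mu\geq0$, and let $g\neq0$ be a smooth $W$-invariant function. Then no non-zero polynomial $p(z,u)$ that is $W$-invariant in $u$ satisfies \eqref{BSExc} for all large $z$, whatever the function $\beta$.
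\end{proposition}

\begin{proof}
Put $\xi\equiv\mathrm{grad}\log\Theta$. Since $W$ acts irreducibly, $\xi(0)=0$ and the exponents of $\Theta$ affinely span $\R^N$. The Hessian of $\log\Theta$ is a covariance matrix of these exponents, so it is positive definite. Hence $\xi$ is a local diffeomorphism, and its local inverse $x(\xi)$ at the origin has a symmetric Jacobian. Moreover, the field $\bC(X)$ generated by the exponentials $e^{(\mu,x)}$ has finite degree $n$ over its subfield $\bC(\xi)$.

Let $p_{\mathrm{top}}$ be the top homogeneous part of $p$. Multiplied by $\Theta^z$, the left-hand side of \eqref{BSExc} is a polynomial in $z$ with leading coefficient $p_{\mathrm{top}}(1,-\xi)g\neq0$. It follows that $1/\Theta=q(\xi)$ for some polynomial $q$. With $D\equiv\sum_j\xi_j\partial_{\xi_j}$, we get
$$
-\frac{\partial\log q}{\partial\xi_i}=\sum_j\xi_j\frac{\partial x_j}{\partial\xi_i}=Dx_i.
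$$

For $f=e^{(\mu,x)}$, $\mu\in X$, we thus have $Df/f\in\bC(\xi)$. The norm $r\in\bC(\xi)$ of $f$ therefore satisfies $Dr/r=nDf/f$, so $f^n/r$ is constant along generic rays through $\xi=0$. Since $f=1$ at the origin,
$$
f(\xi)^n=r(\xi)\big/\lim_{t\to0}r(t\xi)\in\bC(\xi).
$$
Hence $\bC(nX)\subset\bC(\xi)\subset\bC(X)$. By Kummer theory, $\bC(\xi)=\bC(X')$ for a lattice $X'$ between $nX$ and $X$, and $X'$ is $W$-stable because $\bC(\xi)$ is.

Taking as roots the primitive vectors of $X'$ that are reversed by a reflection in $W$, we obtain the root datum of a simple algebraic group with Weyl group $W$. The map $\xi$ is a $W$-equivariant birational isomorphism from its maximal torus to the Lie algebra of that torus. By Lemire, Popov and Reichstein \cite[Lemma 3.5 and Thm.~1.31]{LPR06}, a simple group admits such an isomorphism only if it is $SL_3$ or one of the groups $SO_m$, $Sp_{2m}$ and $PGL_m$. None of these is of exceptional type.
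\end{proof}

\end{document}
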